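# Completeness and incompleteness for the coalgebraic μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröder and Venema proved the Kozen–Park axiomatization complete for admissible flat coalgebraic fixpoint logics, and asked for an extension to the alternation-free and the full coalgebraic μ-calculus. We show that adding one finitary rule, Scott induction, gives completeness for the full calculus over every one-step complete rule set. The axiomatization has to be strengthened: Kozen–Park alone fails to prove a valid alternation-free sentence of the probabilistic μ-calculus. We also show that Kozen–Park alone is complete for the full alternating-time μ-calculus, and for the full probabilistic μ-calculus with linear inequalities.

## 1. Previous work and new results

The Kozen–Park system KP consists of propositional logic, rules for the modalities, and

$$\varphi(\mu x.\varphi)\to\mu x.\varphi,\qquad\qquad \frac{\varphi(\psi)\to\psi}{\mu x.\varphi\to\psi}.$$

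The best previous results are the following.

* Over Kripke frames, KP [Ko] is complete for the full μ-calculus (Walukiewicz [W00]; see [Ta] for a recent reconstruction). Walukiewicz had earlier proved completeness with a stronger rule [W93]. Santocanale and Venema [SaV] proved KP complete for a class of flat fragments, and axiomatized the other flat fragments by additional rules.
* Over an arbitrary one-step complete coalgebraic logic, KP is complete for flat fragments with *admissible* fixpoint schemes (Schröder and Venema [ScV]). The alternation-free and full calculi are left open there.
* KP is complete for the full coalgebraic μ-calculus if the modalities have a *disjunctive basis* (Enqvist, Seifan and Venema [ESV]). This covers the graded μ-calculus and, through a separate translation, the monotone one.
* For alternating-time logic, completeness is known for ATL [GD] and for admissible flat fragments [ScV]. For probabilistic logic with linear inequalities, the alternation-free fragment has been axiomatized [LMX].

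Write $H\vdash\varphi$ for derivability from a finite set $H$ of global hypotheses. Let KS be KP together with the induction rule of de Bakker and Scott [BS], in which $\kappa$ is an arbitrary formula:

$$\frac{H\vdash\kappa(\bot)\qquad H,\kappa(x)\vdash\kappa(\varphi(x))}{H\vdash\kappa(\mu x.\varphi)}\qquad(x\text{ not free in }H).$$

**Theorem 1.** For every set functor, every set of monotone predicate liftings, and every one-step sound and complete rule set, KS proves exactly the valid sentences of the full coalgebraic μ-calculus. Moreover, every valid guarded sentence of a fragment, as defined in §2, has a KS-proof inside that fragment.

The semantic assumptions are exactly those of [ScV]. Flatness, admissibility and disjunctive bases are not needed.

**Theorem 2.**

(a) Some valid alternation-free sentence of the probabilistic μ-calculus, with modalities "with probability at least $p$", is unprovable in KP. This holds even if proofs may use the full language and all one-step sound rules.

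(b) KP is incomplete for a flat fixpoint logic over Kripke frames that has a single guarded scheme.

So the extension asked for in [ScV] is false for KP itself, and admissibility cannot simply be dropped from the theorem of [ScV].

**Theorem 3.** KP is complete for the full coalgebraic μ-calculus whenever the modalities have *definable projections* (§5). In particular, it is complete for the full alternating-time μ-calculus, and for the full probabilistic μ-calculus with monotone linear inequalities.

To my knowledge Theorems 1 and 2, and both named instances of Theorem 3, are new. The criterion in Theorem 3 also covers disjunctive bases and monotone logic.

The proof of Theorem 1 uses Safra-style names [Sf] as in Jungteerapanich [J] and Stirling [St], and is close in spirit to [W93]. The proof of Theorem 3 follows the architecture of [W00] and [ESV]. What is new there is the more general hypothesis and its verification for the two logics. Algebras with nonstandard least fixpoints, which we use for Theorem 2, were studied by Santocanale [Sa].

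## 2. Setting

Fix a functor $T:\mathsf{Set}\to\mathsf{Set}$ and a set of monotone predicate liftings of finite arity. A *modality* $\heartsuit$ is one of these liftings or its dual. As in [ScV], propositional atoms are nullary modalities. Formulas are given by

$$\varphi::=x\mid\neg x\mid\bot\mid\top\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\heartsuit(\varphi,\dots,\varphi)\mid\mu x.\varphi\mid\nu x.\varphi,$$

where bound variables are not negated. Negation is defined by duality, and substitution avoids capture. A *sentence* has no free variables. A formula is *guarded* if a modality separates each bound occurrence of a variable from its binder.

A *fragment* is a set of formulas that contains the variables and is closed under Boolean and modal connectives, subformulas, substitution, and *relativization* $\mu x.\varphi\mapsto\mu x.(y\wedge\varphi)$, where $y\neq x$. The flat formulas, the alternation-free formulas and the set of all formulas are fragments.

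A *one-step rule* has a propositional premise, and its conclusion is a clause of modal atoms $\heartsuit(\vec v)$ with distinct variables. It is *sound* if its conclusion holds throughout $TX$ under every valuation in $\mathcal PX$ that makes its premise hold throughout $X$. A rule set is *complete* if every such clause holding throughout $TX$ follows propositionally from rule instances whose premises hold throughout $X$. We fix a sound and complete rule set.

Given a system (KP or KS) and a fragment, let $A_H$ be the Boolean algebra of formulas modulo equivalence provable from $H$. Every sound one-step rule is derivable [ScV], so the modalities act monotonically on $A_H$. By induction, so does every formula in its positive variables. The element $\mu x.\varphi$ is the least prefixpoint of $\varphi$ in $A_H$, and $\nu x.\varphi$ is the greatest postfixpoint. Inequalities $a\le b$ persist when $H$ grows.

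A *one-step formula* over a finite set $V$ is a lattice combination of atoms $\heartsuit(\vec\pi)$, where the $\pi_i$ are lattice terms over $V$. It is *satisfiable over* $\mathcal T\subseteq\mathcal PV$ if some $t\in T\mathcal T$ satisfies it when $v$ is read as $\{R\in\mathcal T:v\in R\}$.

**Lemma 1.** Suppose $A_H$ is nontrivial.

(a) Let $B\cong\mathcal PX$ be a finite subalgebra of $A_H$ with set of atoms $X$. A Boolean combination of terms $\heartsuit(\vec b)$, $b_i\in B$, that is unsatisfiable in $TX$ equals $\bot$ in $A_H$.

(b) Let $\alpha$ be a one-step formula and $a\in A_H^V$. If $\alpha(a)\ne\bot$, then $\alpha$ is satisfiable over $\{R:\bigwedge_{v\in R}a_v\neq\bot\}$.

*Proof.* (a) Put the negation in conjunctive normal form and name each argument by its own variable. Each clause follows from rule instances whose premises evaluate to $\top$ in $B$ and are therefore provable.

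(b) Apply (a) to the subalgebra generated by the $a_v$. Push the resulting $t\in TX$ forward along $x\mapsto\{v:x\le a_v\}$. ∎

We use three standard facts.

**(F1)** Truth in a coalgebra $(X,\xi)$ is characterized by the evaluation game [CKP, FLV]. Verifier chooses disjuncts and Falsifier chooses conjuncts. At $(\heartsuit(\vec\psi),s)$, Verifier chooses sets $U_i$ with $\xi(s)\in\heartsuit(\vec U)$, and Falsifier moves to some $(\psi_i,s')$ with $s'\in U_i$. Verifier wins an infinite play iff the outermost variable unfolded infinitely often is a $\nu$-variable. The same holds for systems of fixpoint equations.

**(F2)** Every satisfiable sentence has a finite model [FLV; see also CKP].

**(F3)** Every ω-regular language has a deterministic parity automaton, and parity games are positionally determined [GTW].

## 3. Proof of Theorem 1

For soundness, read $H\vdash\varphi$ as saying that $\varphi$ holds everywhere in each finite model in which $H$ holds everywhere. All rules preserve this. Scott induction does so because, in a finite model, a least fixpoint is one of its finite approximants. By (F2), provable sentences are valid.

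Every sentence is KP-equivalent to a guarded one (Lemma 4 below). So it suffices to work in a fragment and construct a model of a guarded sentence $\varphi$ with $\varphi\ne\bot$ in $A_\emptyset$.

### 3.1 Minimal counterexamples

Let $\mu x.f(x)$ belong to the fragment. Call $z$ *$f$-grounded* if $z=\mu x.(z\wedge f(x))$. This implies $z\le f(z)$.

Clearly $\bot$ is grounded. So is $m=\mu x.f$. Indeed, $m'=\mu x.(m\wedge f(x))$ satisfies $m'\le m$. Hence $f(m')=m\wedge f(m')=m'$, and so $m\le m'$.

**Lemma 2.** Suppose that, in $A_H$, $z$ is $f$-grounded, $G(\bot)=\bot$ and $G(z)\ne\bot$. Then there are $H'\supseteq H$ and a variable $y$ such that, in $A_{H'}$,

$$y\le z,\qquad y\text{ is }f\text{-grounded},\qquad G(y)=\bot,\qquad G(z\wedge f(y))\neq\bot .$$

*Proof.* Take $y$ fresh and put $g(y)=z\wedge f(y)$. Let

$$\kappa(y)=(y\to z)\wedge\bigl(y\to\mu x.(y\wedge f(x))\bigr)\wedge\neg G(y),\qquad H'=H\cup\{\kappa(y)\}.$$

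We have $H\vdash\kappa(\bot)$. Since $\mu y.g=z$, we also have $H\nvdash\kappa(\mu y.g)$. By Scott's rule, $H'\nvdash\kappa(g(y))$.

In $A_{H'}$ we have $y\le g(y)\le z$. Thus $w=\mu x.(g(y)\wedge f(x))$ satisfies $w\ge\mu x.(y\wedge f(x))=y$. It follows that $w=g(y)\wedge f(w)=g(y)$. So $H'$ proves the first two conjuncts of $\kappa(g(y))$, and therefore does not prove the third. ∎

### 3.2 Environments and positions

Make the bound variables of $\varphi$ distinct. Give them distinct priorities, odd for $\mu$ and even for $\nu$, with outer variables higher. Let $\theta_x$ be the body of $x$, with each outermost fixpoint subformula replaced by its variable. Obtain $\theta_0$ from $\varphi$ in the same way. Let $\Sigma$ be the finite set of subformulas of these formulas.

An *environment* $\rho$ assigns a formula of the fragment to each bound variable. It is *exact at $x$* if $\rho(x)$ is the subformula of $\varphi$ binding $x$, with $\rho$ substituted for its free variables. Let $\rho_0$ be exact everywhere.

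Let $\rho[x:=z]$ agree with $\rho$ above the priority of $x$, send $x$ to $z$, and be exact at all lower priorities. It is monotone in $z$. Put

$$f_{\rho,x}(z)=\theta_x\,\rho[x:=z].$$

If $\rho$ is exact at $x$, then $\rho(x)$ is the least or greatest fixpoint of $f_{\rho,x}$, according to the binder of $x$.

A *name* is a natural number assigned to a $\mu$-variable, whose priority it shares. An *annotation* is a numerically increasing word of names with nonincreasing priorities. A *position* consists of:

* a finite set $H$ of hypotheses;
* a set $S\subseteq\Sigma$, with an annotation for each member, such that each name is preceded by the same word wherever it occurs;
* two formulas $z_n^-,z_n^+$, called *marks*, for each name $n$ that occurs.

For a name $n$ of the variable $x$, define recursively

$$\beta_n=\begin{cases}\rho_0&\text{if $n$ comes first in its annotations},\\ \rho_m^-&\text{if $n$ directly follows a name $m$ of the same priority},\\ \rho_m^+&\text{if $n$ directly follows a name $m$ of higher priority},\end{cases}$$

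and put $\rho_n^\pm=\beta_n[x:=z_n^\pm]$ and $f_n=f_{\beta_n,x}$. The environment of an annotation is $\rho_n^+$ if it ends in $n$, and $\rho_0$ if it is empty. Write $\rho_\psi$ for the environment of the annotation of $\psi\in S$.

We maintain two invariants in $A_H$:

**(I1)** $z_n^-$ is $f_n$-grounded, and $z_n^-\le z_n^+\le\beta_n(x)\wedge f_n(z_n^-)$.

**(I2)** $\bigwedge_{\psi\in S}\psi\rho_\psi\ne\bot$.

Since $\beta_n$ is exact below $x$, (I1) gives $\rho_n^-\le\rho_n^+\le\beta_n$. Thus shortening an annotation enlarges its environment.

To *initialize* $n$ is to set both marks to $\beta_n(x)$, so that $\rho_n^\pm=\beta_n$. This establishes (I1) for $n$, because $\beta_n(x)$ is either the least fixpoint of $f_n$, or is $z_m^-$ with $f_m=f_n$.

### 3.3 The construction

We build a tree of positions. At the root, $H=\emptyset$ and $S=\{\theta_0\}$, with empty annotation. Each step has three phases.

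**Phase 1: decomposition.** If $S$ has a member that is not of the form $\heartsuit(\vec\psi)$, choose one and produce a single child. By (I2) the chosen member is not $\bot$. Delete it if it is $\top$. Replace a conjunction by both conjuncts, and a disjunction by a disjunct that preserves (I2). Annotations are inherited.

Replace a variable $x$ by $\theta_x$, and delete from its annotation all names of lower priority than $x$. Let $\rho$ be the environment of the shortened annotation. If $x$ is a $\mu$-variable, append a name for $x$ larger than all names used so far on the branch, and initialize it.

This preserves (I2). If the shortened annotation ends in a name $m$ of $x$, then $\rho(x)=z_m^+\le f_m(z_m^-)=\theta_x\rho_m^-$, and $\rho_m^-$ is the new environment. Otherwise $\rho$ is exact at $x$ and below, so $\rho(x)=\theta_x\rho$, and $\rho$ is the new environment.

If every $\psi\in S$ has the form $\heartsuit(\psi_1,\dots,\psi_k)$, call the position *modal*. Take a variable $(\psi,i)$ for each argument, and let $\alpha$ be $\bigwedge S$ with the arguments replaced by these variables. By (I2) and Lemma 1, some $t\in T\mathcal T$ satisfies $\alpha$, where

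$$\mathcal T=\Bigl\{R:\bigwedge_{(\psi,i)\in R}\psi_i\rho_\psi\neq\bot\Bigr\}.$$

Produce a child for each $R\in\mathcal T$. It contains the $\psi_i$ with $(\psi,i)\in R$, each annotated as $\psi$ was.

**Phase 2: merging.** Put $n\prec n'$ if $n$ has higher priority, or has the same priority and $n<n'$. This is a well-order. Order annotations lexicographically, counting the end of a word as larger than every name. If a formula now has several annotations, keep the least. This only drops conjuncts from (I2).

**Phase 3: resets.** A name is *covered* if it occurs and each of its occurrences is directly followed by a name of the same priority. While there is a covered name $n$, say of the variable $x$, *reset* it as follows.

Cut every annotation containing $n$ just after $n$. Initialize all remaining names larger than $n$, in increasing order. Let $G(y)$ be the conjunction in (I2), with $\beta_n[x:=y]$ as the environment of the annotations that now end in $n$.

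Put $z=z_n^-$. Then $G(z)\ne\bot$, because the cut annotations previously had environments below $\rho_n^-$, and the initializations only enlarge environments. There are two cases.

* If $G(\bot)\ne\bot$, set both marks of $n$ to $\bot$.
* Otherwise apply Lemma 2 with $f=f_n$. Pass to $H'$, and set $z_n^-=y$ and $z_n^+=z\wedge f_n(y)$.

Both cases preserve the invariants. Phase 3 terminates because resets shorten annotations. Afterwards each name is the last of its priority in some annotation. Hence the number of names, and with it the length of annotations, is bounded in terms of $\varphi$.

### 3.4 Correctness

**Claim 1.** No name is reset infinitely often on a branch.

*Proof.* Suppose $n$ is the least such name, and consider the branch after all resets of smaller names. From there on, $\beta_n$ and the marks of smaller names are fixed. The marks of $n$ change only at resets of $n$, and $z_n^-$ never increases.

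The marks of $n$ are never set to $\bot$. Otherwise (I2) would exclude the formula $x$ with an annotation containing $n$, and $n$ could never be covered again. So each reset of $n$ uses Lemma 2.

Only finitely many formulas $G$ can arise at these resets. Indeed, larger names have just been initialized, so each environment other than $\beta_n[x:=y]$ is $\rho_0$ or some $\rho_m^\pm$ with $m<n$. Thus the same $G$ arises twice. The first time, we obtain $y$ with $G(y)=\bot$. The second time, we have $z\le y$ and $G(z)\ne\bot$. This contradicts the monotonicity of $G$. ∎

A *trace* along a branch follows a formula to a formula that replaces it in Phase 1, or to itself if it is untouched.

**Claim 2.** On no trace is the highest variable unfolded infinitely often a $\mu$-variable.

*Proof.* Suppose that $x$, of priority $k$, is such a variable. Let $u_i$ be the annotation on the trace after step $i$. Let $w$ be the longest word of names of priority at least $k$ that is a prefix of almost all $u_i$. It exists because lengths are bounded.

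Consider only steps so late that $w$ is a prefix of $u_i$, no name of $w$ is reset (Claim 1), and the trace unfolds no variable above $x$. Let $c_i$ be the letter after $w$ in $u_i$ if there is one of priority at least $k$. Otherwise let $c_i=\infty$.

If $c_i\ne\infty$, the annotation passed along the trace in Phase 1 begins with $wc_i$. If the trace unfolds $x$, that annotation in any case begins with $w$ followed by a name of priority at least $k$.

Merging keeps an annotation that is no larger. It still begins with $w$, since $u_{i+1}$ is a prefix of it. Resets do not remove the letter after $w$.

Hence $c_{i+1}\preceq c_i$, and $c_{i+1}\ne\infty$ whenever $x$ is unfolded. So $c_i$ is eventually a fixed name, contradicting the maximality of $w$. ∎

By guardedness, each position leads through finitely many nonmodal steps to a unique modal position. Take the modal positions as states. For a state $s$ with data $\mathcal T$ and $t$, let $\mathrm{next}(R)$ be the modal position reached from the child $R$, and put $\xi(s)=T(\mathrm{next})(t)$.

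Verifier follows the construction. She chooses disjuncts as in Phase 1, and at a modal formula $\psi$ she plays $U_i=\{\mathrm{next}(R):(\psi,i)\in R\}$. This is legal by naturality and monotonicity. She is never stuck, and every infinite play follows a trace. By Claim 2 and (F1), $\varphi$ is satisfiable.

The only fixpoint formulas used were substitution instances of subformulas of $\varphi$ and of their relativizations, together with their negations. So the argument stays inside the fragment. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 The flat example

Take two relations $a,b$ and the scheme

$$\gamma(x)=\Box_a\Diamond_a x\ \vee\ \Diamond_b(x\wedge\Diamond_ax).$$

Write $\sharp=\mu x.\gamma$. The flat logic is modal logic with the additional constant $\sharp$.

The sentence $\neg(\sharp\wedge\Diamond_a\sharp)$ is valid. To see this, let $m=\mu x.\Box_a\Diamond_ax$ in any Kripke model. Then $\neg\Diamond_am$ is also a fixpoint of $\Box_a\Diamond_a$, so $m\cap\Diamond_am=\emptyset$. Hence $\gamma(m)=m$ and $\sharp\subseteq m$.

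Now take the algebra of finite and cofinite subsets of $\mathbb N$. Let $a$ relate $n+1$ to $n$, and let $b$ be the total relation. Any prefixpoint $X$ of $\gamma$ in this algebra contains all even numbers, so it is cofinite. Then $X\cap\Diamond_aX\ne\emptyset$, which forces $X=\mathbb N$.

Interpreting $\sharp$ as $\mathbb N$ therefore validates KP for the flat logic and refutes the sentence. This proves (b).

### 4.2 Algebras in which all fixpoints exist

For (a) we need an algebra that interprets the whole μ-calculus.

A *μ-clone* on a Boolean algebra $A$ is a family of monotone maps $A^n\to A$ with two properties:

* It contains projections, constants, $\wedge$ and $\vee$, and is closed under composition and duals.
* For each member $p$, the least prefixpoint of $p(-,\vec y)$ exists for all $\vec y$, and is a member as a function of $\vec y$.

Lattice polynomials form a μ-clone, the least prefixpoint being $p(\bot,\vec y)$. So do the maps on $A_H$ defined by positive formulas.

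**Lemma 3.** Every μ-clone $\mathcal C$ extends to a μ-clone containing each monotone map whose range lies in a subset of $A$ that is a complete lattice in the induced order.

*Proof.* Take all maps $\vec x\mapsto p(\vec x,e(h(\vec x)))$, where $p\in\mathcal C$, $C$ is a complete lattice, and $h:A^n\to C$ and $e:C\to A^m$ are monotone. These include the required maps. Closure under composition uses products of the lattices $C$, and closure under duals uses their opposites.

Let $F(x,\vec y)=p(x,\vec y,e(h(x,\vec y)))$. For $c\in C$, let $g(\vec y,c)$ be the least prefixpoint of $p(-,\vec y,e(c))$. It has the form $p'(\vec y,e(c))$ with $p'\in\mathcal C$. Let $c(\vec y)$ be the least fixpoint in $C$ of $c\mapsto h(g(\vec y,c),\vec y)$. This is monotone in $\vec y$. So $g(\vec y,c(\vec y))$ has the required form, and it is a fixpoint of $F(-,\vec y)$.

Suppose $F(b,\vec y)\le b$, and put $c=h(b,\vec y)$. Then $g(\vec y,c)\le b$, so $h(g(\vec y,c),\vec y)\le c$. Hence $c(\vec y)\le c$ and $g(\vec y,c(\vec y))\le b$. ∎

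### 4.3 The probabilistic sentence

The modalities are $L_{\ge p}$ and $L_{>p}$ for rational $p\in[0,1]$, together with propositional atoms. They are interpreted on Markov chains, and $L_{>p}$ is the dual of $L_{\ge1-p}$.

Let $J=\{0,1\}\times\{0,1,2\}$, let $Z_0$ be the set of two-element subsets of $J$, and let $Z=Z_0\times Z_0$. For $h\in\{1,2\}$ and $l\in J$, put

$$s^h_l=\{(e_1,e_2)\in Z:l\in e_h\}.$$

For fixed $h$, each point of $Z$ lies in exactly two of these six sets.

Take atoms $p_z$ for $z\in Z$. Put $r_z=p_z\wedge\bigwedge_{z'\ne z}\neg p_{z'}$ and $c=\neg\bigvee_zr_z$. In formulas, $s^h_l$ stands for $\bigvee_{z\in s^h_l}r_z$. Choose three distinct pairs $b^0,b^1,b^2\in\{0,1\}^2$, and define

$$g^h_b=\bigwedge_{j=0}^2L_{>1/3}\bigl(s^h_{(b,j)}\vee(c\wedge x_j)\bigr),\qquad f_i=g^1_{b^i_1}\wedge g^2_{b^i_2}.$$

Let $\varphi_0,\varphi_1,\varphi_2$ be sentences, written with nested $\mu$'s only, for the least solution of the equations $x_i=f_i$. Our sentence is $\neg(\varphi_0\wedge\varphi_1)$.

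*It is valid.* Suppose $x_0,x_1,x_2$ are pairwise disjoint. Then the six arguments in $g^h_0\wedge g^h_1$ cover each state at most twice, so they cannot all have probability greater than $1/3$. Hence $f_0,f_1,f_2$ are pairwise disjoint. Disjointness is also preserved by unions of chains, so the least solution is pairwise disjoint.

### 4.4 The countermodel

Call $\emptyset$, the sets $s^h_l$, and their complements in $Z$ *special*.

**Claim.** There is a strictly positive probability measure $P$ on $Z$ with all $P(s^h_l)=1/3$, such that $P(\sigma)$ is irrational for every nonspecial $\sigma\subseteq Z$.

*Proof.* Consider the affine space of signed measures with all $P(s^h_l)=1/3$. Its members have total mass 1, and it contains the uniform measure.

If $P(\sigma)$ is constant on this space, then the indicator of $\sigma$ is a linear combination of the indicators of the $s^h_l$. So it has the form $k_1(e_1)+k_2(e_2)$, where $k_h(\{l,l'\})=\lambda^h_l+\lambda^h_{l'}$. As it takes at most two values, one $k_h$ is constant. At least five coefficients of the other agree, since three distinct coefficients, or two values each taken twice, give three distinct sums. Thus $\sigma$ is special.

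It therefore suffices to choose $P$ near the uniform measure and outside countably many proper affine subspaces. ∎

Let $A$ be the algebra of finite and cofinite subsets of $W=Z\sqcup\mathbb N$. Interpret $p_z$ as $\{z\}$, so that $c$ denotes $\mathbb N$. We give each $w\in W$ a finitely additive probability $P_w$ on $A$. Measures on $Z$ are applied to $X\in A$ through $X\cap Z$.

For $w\in Z$, let $P_w=P$. For $n\in\mathbb N$, write $(b_1,b_2)=b^{n\bmod3}$. If $n<3$, let $P_n$ be uniform on the points $(e_1,e_2)$ with $e_h\subseteq\{b_h\}\times\{0,1,2\}$ for both $h$. Then $P_n(s^h_{(b_h,j)})=2/3$.

For $b\in\{0,1\}$, let $\tau_b$ be the probability on $Z_0$ that gives $1/36$ to each pair inside $\{b\}\times\{0,1,2\}$ and $11/36$ to each pair inside $\{1-b\}\times\{0,1,2\}$. For $n\ge3$, put

$$\eta_n=9\,\tau_{b_1}\otimes\tau_{b_2},\qquad m_n(X)=|X\cap\{n-1,n-2,n-3\}|+6\cdot[X\text{ is cofinite}].$$

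Both have total mass 9, and

$$\eta_n(s^h_{(b_h,j)})=\tfrac12,\qquad \eta_n(s^h_{(1-b_h,j)})=\tfrac{11}2.$$

Choose $\varepsilon_n>0$ with $\varepsilon_n\to0$ and $9\varepsilon_n\le\min_zP(\{z\})$, and set

$$P_n=P+\varepsilon_n(m_n-\eta_n).$$

Define $L_{\ge p}X=\{w:P_w(X)\ge p\}$, and $L_{>p}$ likewise.

*These operators belong to a μ-clone on $A$.* Fix one of them, $L$, with threshold $p$. By duality we may assume $p\notin\{2/3,1\}$. We may also disregard the constant operator $L_{\ge0}$.

The measure $P$ takes finitely many values, and $|P_n(X)-P(X)|\le9\varepsilon_n$. So there is a tail $N=\{n:n\ge n_0\}$, with $n_0\ge3$, such that $LX$ contains all or none of $N$ whenever $P(X)\ne p$.

If $P(X)=p$, the Claim shows that $X\cap Z$ is empty or is some $s^h_l$. If $X$ is cofinite, then $m_n(X)\ge6>\eta_n(X)$, so $N\subseteq LX$. If $X$ is finite, then $m_n(X)=0$ for almost all $n$, so $LX$ is finite.

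Thus the range of $L$ lies in $\{Y\subseteq W:Y\text{ is finite or }N\subseteq Y\}$. This subset of $A$ is closed under arbitrary intersections, so it is a complete lattice. Now apply Lemma 3 to the lattice polynomials.

Every formula therefore has a value in $A$ under each assignment, and the fixpoint axiom and Park's rule hold. So does each sound one-step rule: the values of its variables generate a finite subalgebra, on whose atoms each $P_w$ is an ordinary distribution. Hence all theorems of KP have value $W$.

Finally, $n\in\varphi_{n\bmod3}$ for all $n$, by induction. This is immediate for $n<3$. For $n\ge3$, each $\varphi_j$ contains one of $n-1,n-2,n-3$, so

$$P_n\bigl(s^h_{(b_h,j)}\cup(\mathbb N\cap\varphi_j)\bigr)\ge\tfrac13+\tfrac{\varepsilon_n}2 .$$

Thus $\varphi_0$ and $\varphi_1$ are infinite. They are therefore cofinite, and they intersect. So KP does not prove $\neg(\varphi_0\wedge\varphi_1)$. ∎

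## 5. When Kozen–Park suffices

An *extended* one-step formula may also contain atoms $\mathsf E\pi$, meaning "$\pi$ is nonempty".

Let $V$ and $X$ be finite, and let $U_R\subseteq X$ for $R\subseteq V$, with $U_\emptyset=X$. Put

$$Y=\{(x,R):x\in U_R\}.$$

The projection $\mathrm{pr}:Y\to X$ is onto. On $Y$, read $v\in V$ as $\{(x,R):v\in R\}$. Say that $t'\in TY$ *lies over* $t\in TX$ if $T\mathrm{pr}(t')$ and $t$ satisfy the same conditions $\heartsuit(\vec W)$, for $W_i\subseteq X$.

**Definition.** The modalities have *definable projections* if, for each one-step formula $\alpha$ over $V$, there is an extended one-step formula $\nabla\alpha$ in variables $u_R$ ($\emptyset\ne R\subseteq V$) such that, for all such $X$, $U$ and all $t\in TX$,

$$t\models\nabla\alpha(U)\iff\text{some }t'\in TY\text{ lying over }t\text{ satisfies }\alpha.$$

Assume this property. Let $A=A_\emptyset$ be the algebra of KP for the full language. We may assume that it is nontrivial. Interpret $\mathsf Ea$ as $\bot$ if $a=\bot$, and as $\top$ otherwise. By Lemma 3, the modalities and $\mathsf E$ lie in a μ-clone on $A$, which we fix.

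### 5.1 Equation systems

A *system* consists of a finite set $Q$ of states, priorities $\Omega:Q\to\mathbb N$, and right-hand sides $\delta_q:A^Q\to A$ in the clone. Write $Q_k$ for the states of priority $k$.

The *solution* is defined recursively [AN]. Let $k$ be the highest priority. For $b\in A^{Q_k}$, let $s(b)$ solve the remaining equations with $b$ substituted. The solution is $(b,s(b))$, where $b$ is the least ($k$ odd) or greatest ($k$ even) fixpoint of $b\mapsto(\delta_q(b,s(b)))_{q\in Q_k}$. By Bekić's lemma it exists, as a least prefixpoint or greatest postfixpoint.

Solutions satisfy their equations and are monotone in parameters. To *freeze* a state is to replace its right-hand side by a constant. Freezing all states above some priority at their solution values does not change the solution. The *dual* system has right-hand sides $\neg\delta_q(\neg x)$ and priorities $\Omega+1$, and its solution is the complement of the original one.

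**Lemma 4.** Every sentence is a component of the solution of a system whose right-hand sides are lattice combinations of atoms $\heartsuit(q_1,\dots,q_k)$. The same system works in $A$ and in every coalgebra.

*Proof.* We show that each subformula has the form $\theta(\vec x,a(\vec x))$. Here $a(\vec x)$ solves a system, and both $\theta$ and the right-hand sides are lattice combinations of such atoms and the free variables $\vec x$.

Variables and constants are immediate. For $\wedge$ and $\vee$, take disjoint unions. For a modality, also add a state for each argument, at a new highest priority.

Consider $\mu x.\theta(x,a(x))$, and put $\theta'=\theta[\bot/x]$. Since $\theta=\theta'\vee(x\wedge\theta[\top/x])$, the maps $\theta(x,a(x))$ and $\theta'(a(x))$ have the same prefixpoints. By the rolling rule, the least one is $\theta'(b)$, where $b$ is the least fixpoint of $a\circ\theta'$.

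Add a copy $\bar q$ of each state $q$, with the same right-hand side, at a new highest odd priority. Replace $x$ everywhere by $\theta'$ applied to the copies. The top block now computes $b$, so $\theta'$ applied to the copies is the required expression. The case of $\nu$ is dual.

Finally, add a state for the whole sentence. ∎

Writing out the solution as a formula shows that every sentence is KP-equivalent to a guarded one. Lemma 4 does not use definable projections.

### 5.2 A lemma on parallel threads

The next lemma is an algebraic form of the thin-refutation argument of [Ko, W00].

Take finitely many *slots* $i$, each carrying a system $\delta^i$ with solution $a^i$, and a finite directed multigraph. Each node $v$ has a set $I_v$ of slots, and a state $q^i_v$ for each $i\in I_v$. Each edge $e:v\to w$ has a set $C_e\subseteq I_v\cap I_w$ of *continued* slots. For valuations $x^i\le a^i$, put

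$$[e](x)=\bigwedge_{i\in C_e}x^i(q^i_w)\wedge\bigwedge_{i\in I_w\setminus C_e}a^i(q^i_w).$$

**Lemma 5.** Assume the following.

**(L)** For every node $v$ and every $x\le a$: if $[e](x)=\bot$ for all edges $e$ leaving $v$, then $\bigwedge_{i\in I_v}\delta^i_{q^i_v}(x^i)=\bot$.

**(G)** On every infinite path, some slot is continued on almost all edges, and the highest priority it visits infinitely often is odd.

Then the *value* $\bigwedge_{i\in I_v}a^i(q^i_v)$ of every node $v$ is $\bot$.

*Proof.* We use induction on the number of nodes. If there are no edges, apply (L) with $x=a$.

If the graph is not strongly connected, apply the induction hypothesis to a terminal strongly connected component. Edges into it then have $[e](x)=\bot$ for all $x\le a$. Delete the component and apply the induction hypothesis again.

Otherwise, apply (G) to a path that uses every edge infinitely often. We obtain a slot $j$, continued on all edges, such that $k=\max_v\Omega(q^j_v)$ is odd. For its states $q$ of priority $k$, put

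$$b_q=a^j(q)\wedge\bigwedge_{v:\,q^j_v=q}\neg\bigwedge_{i\in I_v\setminus\{j\}}a^i(q^i_v).$$

In slot $j$ only, freeze priority $k$ at $b$ and the higher priorities at $a^j$. Let $\tilde a\le a$ be the new family of solutions. Let $N$ be the set of nodes $v$ with $\Omega(q^j_v)=k$.

By the choice of $b$, edges into $N$ have $[e](x)=\bot$ for all $x\le\tilde a$. The expressions $[e]$ are unchanged, since $j$ is always continued. The right-hand sides at nodes outside $N$ are also unchanged. So the graph without $N$ satisfies (L) and (G) for the new systems. By induction, $[e](\tilde a)=\bot$ for every edge of the original graph.

Apply the original (L) at the nodes of $N$ with $x=\tilde a$. Together with $\tilde a^j\le a^j$, it gives $\delta^j_q(\tilde a^j)\le b_q$ for all $q$ of priority $k$. Thus $b$ is a prefixpoint for this odd block, so $a^j(q)\le b_q$. Hence $\tilde a=a$, and all values are $\bot$. ∎

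### 5.3 Simulation

Fix a system $(Q,\Omega,\delta)$ as in Lemma 4. For $S\subseteq Q$, define a one-step formula over $S\times Q$ by

$$\alpha_S=\bigwedge_{q\in S}\delta_q[(q,q')/q']_{q'\in Q}.$$

In families indexed by relations $R\subseteq S\times Q$, the entry at $\emptyset$ is always $\top$.

**Lemma 6.** The following hold in $A$.

(a) $\alpha_S(x)\le\nabla\alpha_S(R\mapsto\bigwedge_{v\in R}x_v)$.

(b) If $\nabla\alpha_S(u)\ne\bot$, then $\alpha_S$ is satisfiable over $\{R:u_R\ne\bot\}$.

(c) Let $S\subseteq S_1\cup\dots\cup S_n$. For each $q\in S$, choose an *owner* $o(q)$ with $q\in S_{o(q)}$. For $R_i\subseteq S_i\times Q$, put $r(\vec R)=\{(q,q')\in S\times Q:(q,q')\in R_{o(q)}\}$. If $\bigwedge_iu^i_{R_i}\le u_{r(\vec R)}$ for all $\vec R$, then

$$\bigwedge_i\nabla\alpha_{S_i}(u^i)\le\nabla\alpha_S(u).$$

*Proof.* Let $X$ be the set of atoms of the subalgebra generated by the arguments. The $\mathsf E$-atoms have the same truth values in $\mathcal PX$ and in $A$. So by Lemma 1 we may argue with elements $t\in TX$.

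For (a), push $t$ forward along the section of $\mathrm{pr}$ that labels each atom by its type. For (b), take $t'$ over $t$ and push it forward along $(x,R)\mapsto R$.

For (c), let $t$ satisfy the left side, and lift it successively for $i=1,\dots,n$. Each lift preserves the modal conditions already satisfied. It also preserves the $\mathsf E$-atoms, since projections are onto. We obtain an element of $T\{(x,\vec R):x\le\bigwedge_iu^i_{R_i}\}$ that satisfies every $\alpha_{S_i}$. Its image under $(x,\vec R)\mapsto(x,r(\vec R))$ lies over $t$ and satisfies $\alpha_S$. ∎

A *trace* in a word $R_0R_1\dots$ of relations on $Q$ is an infinite sequence, starting at any time, with $(q_t,q_{t+1})\in R_t$. It is *bad* if the highest priority it visits infinitely often is odd.

By (F3), take a deterministic parity automaton $M$ for the words without bad traces. Let $m_0$ be its initial state, and assume all its states are reachable. The language is prefix-independent, so $M$ accepts it from every state.

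Let $k\ge-1$, and let $c$ assign elements of $A$ to the states of priority above $k$. Write $a^k(c)\in A^Q$ for the solution with those states frozen at $c$.

Define a system $\mathbb D^k(c)$ as follows. Its states are pairs $d=(S,m)$, with $S=S(d)\subseteq Q$ and $m$ a state of $M$. The priority of $d$ is that of $m$. For $R\subseteq S\times Q$, put

$$R^k=\{(q,q')\in R:\Omega(q')\le k\},\qquad d\cdot R=(\operatorname{ran}R^k,\ m\cdot R^k).$$

The right-hand side at $d$ is

$$\nabla\alpha_S\Bigl(R\mapsto x_{d\cdot R}\wedge\bigwedge\{c_q:q\in\operatorname{ran}R,\ \Omega(q)>k\}\Bigr)\qquad(R\neq\emptyset).$$

Let $D^k_q(c)$ be the solution at $(\{q\},m_0)$.

**Lemma 7.** Let $k\ge0$ and $b\in A^{Q_k}$. Put $D=D^k(c)$ and $D'=D^{k-1}(c,b)$. Suppose that either

(i) $b_q\le D_q$ for all $q\in Q_k$, or

(ii) $k$ is even and $b_q\le D'_q$ for all $q\in Q_k$.

Then $D'_q\le D_q$ for all $q\in Q$.

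*Proof.* Write $\mathbb D$ and $\mathbb D'$ for the two systems. We apply Lemma 5, with sufficiently many slots carrying $\mathbb D\sqcup\mathbb D'$ and one slot carrying the dual of $\mathbb D$.

*Nodes.* A node consists of a repetition-free list $d_1,\dots,d_n$ of states of $\mathbb D\sqcup\mathbb D'$ in distinct slots, and a state $d$ in the dual slot. States of $\mathbb D$ come first in the list, and we require $S(d)\subseteq\bigcup_iS(d_i)$. The owner of $q\in S(d)$ is the first entry whose set contains $q$.

*Edges.* There is an edge for each $\vec R$ with $R_i\subseteq S(d_i)\times Q$ and $R=r(\vec R)\ne\emptyset$. Its target is obtained as follows.

1. Continue $d$ to $d\cdot R$.
2. Continue $d_i$ to $d_i\cdot R_i$, computed in its own system. If $R_i=\emptyset$, discard $d_i$ instead.
3. For each $q\in Q_k\cap\operatorname{ran}R_i$ with $d_i$ in $\mathbb D'$, create an entry $(\{q\},m_0)$. It belongs to $\mathbb D$ in case (i) and to $\mathbb D'$ in case (ii). Place it after the other entries of that system.
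4. Remove repetitions, keeping first occurrences. Put the new entries into free slots, which are not continued on this edge.

Step 3 ensures that the target is again a node.

*Condition (L).* Let $x^i$ be the valuation for $d_i$, and let $y$ be the valuation for the dual slot. Let $u^i$ be the family of arguments of $\nabla$ at $d_i$ under $x^i$, and let $u$ be the family at $d$ under $\neg y$.

Consider the edge $e$ for $\vec R$. The element $\bigwedge_iu^i_{R_i}$ lies below each $x^i(d_i\cdot R_i)$ with $R_i\neq\emptyset$. By (i) or (ii), it lies below the solution value of each new entry. So $[e]=\bot$ puts it below $\neg y(d\cdot R)$. It also lies below the constants $c_q$ in $u_R$, because $R\subseteq\bigcup_iR_i$. Thus it lies below $u_R$, and Lemma 6(c) gives (L).

*Condition (G).* Take an infinite path on which no list slot witnesses (G). It suffices to show that the word of relations $R^k$ read in the dual slot has no bad trace, since the dual slot then witnesses (G).

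Let $(q_t)$ be a trace of that word. If the owner of $q_t$ is in $\mathbb D$, or if $\Omega(q_{t+1})<k$, then the next owner is the continuation of the present owner or an earlier entry.

If an owner is ever in $\mathbb D$, then all later owners are, and their index in the list never increases.

Suppose instead that all owners are in $\mathbb D'$. In case (i), step 3 shows that the trace never enters priority $k$. In case (ii), a trace that visits $k$ infinitely often is not bad. So we may assume that $k$ is visited only finitely often. Then the index of the owner among the $\mathbb D'$-entries eventually never increases.

In either situation the index stabilizes. So the trace is eventually a trace of the word read in one continued list slot. By assumption $M$ accepts that word, and the trace is not bad.

Apply Lemma 5 at the node with the single entry $(\{q\},m_0)$ of $\mathbb D'$ and with $d=(\{q\},m_0)$. It gives $D'_q\wedge\neg D_q=\bot$. ∎

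**Lemma 8.** For all $k$, $c$ and $q$, we have $\delta_q(a^k(c))\le D^k_q(c)$.

*Proof.* We use induction on $k$. For $k=-1$, every $d\cdot R$ has empty first component and therefore has value $\top$. The claim is then Lemma 6(a).

For even $k$, let $b$ be the restriction of $a^k(c)$ to $Q_k$, so that $a^k(c)=a^{k-1}(c,b)$. By induction, $\delta_q(a^k(c))\le D'_q$ for all $q$. In particular (ii) holds, and Lemma 7 gives the claim.

For odd $k\ge1$, put $b_q=D_q$ for $q\in Q_k$. By induction and Lemma 7(i),

$$\delta_q(a^{k-1}(c,b))\le D'_q\le D_q\qquad(q\in Q).$$

So $b$ is a prefixpoint for the block $Q_k$. Hence $a^k(c)\le a^{k-1}(c,b)$, and the claim follows. ∎

### 5.4 Completeness

Let $\varphi\ne\bot$ be a sentence, represented by the state $q$ as in Lemma 4. Let $k$ be the highest priority. By Lemma 8, $D^k_q\neq\bot$.

Consider the following form of the satisfiability game of [FLV], played on the states of $\mathbb D^k$. At $d=(S,m)$, Builder chooses a set $\mathcal T$ over which $\alpha_S$ is satisfiable. Refuter chooses $R\in\mathcal T$ and moves to $d\cdot R$. Builder wins an infinite play if $M$ accepts.

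Suppose Refuter has a positional winning strategy from $(\{q\},m_0)$. He never chooses $\emptyset$, since Builder could then win by playing $\{\emptyset\}$ forever. This move is legal by Lemma 1.

The reachable states, with the moves of his strategy as edges, form a graph with one slot that satisfies (G). It also satisfies (L). Indeed, suppose $x_{d\cdot R}=\bot$ for all edges $R$ leaving $d$. Then $\{\emptyset\}\cup\{R:x_{d\cdot R}\ne\bot\}$ is not a legal move of Builder, and Lemma 6(b) applies. So Lemma 5 gives $D^k_q=\bot$, a contradiction.

Hence Builder has a positional winning strategy. At each winning state $d$, let $t_d\in T\mathcal T$ witness her move, and put $\xi(d)=T(R\mapsto d\cdot R)(t_d)$.

In this coalgebra, at a position $(p,d)$ with $p\in S(d)$, Verifier interprets each $p'\in Q$ as $\{d\cdot R:R\in\mathcal T,\ (p,p')\in R\}$. This makes $\delta_p$ true. Every infinite play is a trace in a word accepted by $M$, so Verifier wins. By (F1), $\varphi$ is satisfiable. This proves the general part of Theorem 3. ∎

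## 6. Logics with definable projections

It suffices to define $\nabla\alpha$ when $\alpha$ is a conjunction of modal atoms. Propositional literals can be copied unchanged. For a lattice term $\pi$, put

$$\widehat\pi=\bigvee\{u_R:R\models\pi\},\qquad u_\emptyset=\top.$$

This term denotes the image under $\mathrm{pr}$ of the extension of $\pi$ in $Y$.

### 6.1 The alternating-time μ-calculus

Let $N$ be a finite nonempty set of agents. Here $TX$ consists of the finite game forms with outcomes in $X$. The formula $[C]U$ says that coalition $C$ can force $U$, and $\langle C\rangle$ is the dual modality.

Write $\mathcal E(C)$ for the family of sets that $C$ can force. For finite $X$, Pauly's theorem [P; see also GJT] says that $\mathcal E$ comes from a game form iff:

* each $\mathcal E(C)$ is upward closed, contains $X$, and omits $\emptyset$;
* $U\in\mathcal E(C)$ and $U'\in\mathcal E(C')$ imply $U\cap U'\in\mathcal E(C\cup C')$ whenever $C\cap C'=\emptyset$;
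* $U\in\mathcal E(N)$ iff $X\setminus U\notin\mathcal E(\emptyset)$.

Since $[N]=\langle\emptyset\rangle$ and $\langle N\rangle=[\emptyset]$, we may assume that

$$\alpha=\bigwedge_i[C_i]\pi_i\wedge\bigwedge_j\langle D_j\rangle\pi'_j,\qquad C_i,D_j\ne N.$$

Let $I$ range over the sets of indices whose coalitions $C_i$ are pairwise disjoint. Put $C_I=\bigcup_{i\in I}C_i$ and $\pi_I=\bigwedge_{i\in I}\pi_i$. Define

$$\nabla\alpha=\bigwedge_I[C_I]\widehat{\pi_I}\ \wedge\bigwedge_{I,j:\ C_I\subseteq D_j}\langle D_j\setminus C_I\rangle\widehat{\pi_I\wedge\pi'_j}.$$

If some $t'$ over $t$ satisfies $\alpha$, then $t$ satisfies $\nabla\alpha$, by Pauly's first two conditions.

Conversely, let $\mathcal E$ satisfy $\nabla\alpha$. A *$C$-generator* is a subset $\mathrm{pr}^{-1}U\cap\pi_I$ of $Y$, where $C_I\subseteq C$ and $U\in\mathcal E(C\setminus C_I)$. Its image $U\cap\widehat{\pi_I}$ lies in $\mathcal E(C)$, so it is nonempty.

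For disjoint $C$ and $C'$, the intersection of a $C$-generator and a $C'$-generator is a $(C\cup C')$-generator. In particular, there is a least $\emptyset$-generator $O$, and every $N$-generator meets $O$.

For $C\ne N$, let $\mathcal E'(C)$ consist of the supersets of $C$-generators. Let $\mathcal E'(N)$ consist of the sets that meet $O$. By the preceding observations, $\mathcal E'$ satisfies Pauly's conditions.

Moreover, $\mathrm{pr}^{-1}U\in\mathcal E'(C)$ iff $U\in\mathcal E(C)$. For $C\ne N$, take images in one direction and $I=\emptyset$ in the other. For $C=N$, use the third condition. Thus $\mathcal E'$ lies over $\mathcal E$.

Finally, $\pi_i$ is a $C_i$-generator, and the second part of $\nabla\alpha$ says that $\pi'_j$ meets every $D_j$-generator. So $\mathcal E'$ satisfies $\alpha$.

Consequently Pauly's finitely many rules, as listed in [ScV], together with the Kozen–Park principles axiomatize the full alternating-time μ-calculus.

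### 6.2 Linear inequalities on probabilities

The modalities are $\sum_ic_iP(\varphi_i)\ge r$ and $\sum_ic_iP(\varphi_i)>r$, with $r$ and $c_i\ge0$ rational. One-step complete rules are given in [KuP]; see also [ScV].

Whether a distribution on $Y$ satisfies $\alpha$ depends only on its marginal $(p_R)_{R\subseteq V}$, through finitely many rational linear inequalities. By the weighted form of Hall's theorem, a probability vector $p$ is the marginal of a distribution on $Y$ lying over $t$ iff

$$\sum_{R\in\mathcal T}p_R\le t\Bigl(\bigcup_{R\in\mathcal T}U_R\Bigr)\qquad\text{for all }\mathcal T\subseteq\mathcal PV.$$

Eliminate the $p_R$ from all these constraints by Fourier–Motzkin elimination. This forms only nonnegative combinations of inequalities. So the quantities $t(\bigcup U_R)$ keep nonnegative coefficients on the larger side, and the result is a one-step formula $\nabla\alpha$.

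This completes the proof of Theorem 3. ∎

### 6.3 The previously known cases

A disjunctive basis [ESV, EV] provides, for each $\alpha$, a formula $\delta$ with $\alpha\equiv\delta[\bigwedge R/u_R]$. Moreover, every one-step model of $\delta$ has a cover satisfying $\delta$ in which each point keeps at most one of the variables true at its image. Take

$$\nabla\alpha=\delta\Bigl[\bigvee_{R'\supseteq R}u_{R'}\Big/u_R\Bigr].$$

One direction is monotonicity. For the other, take such a cover. Send a point over $x$ that keeps $u_R$ to some $(x,R')\in Y$ with $R'\supseteq R$, and send an unmarked point to $(x,\emptyset)$.

For monotone neighbourhood logic and $\alpha=\bigwedge_i\Box\pi_i\wedge\bigwedge_j\Diamond\pi'_j$, take

$$\nabla\alpha=\bigwedge_i\Box\widehat{\pi_i}\wedge\bigwedge_j\Diamond\widehat{\pi'_j}\wedge\bigwedge_{i,j}\mathsf E\,\widehat{\pi_i\wedge\pi'_j}.$$

These conditions are necessary. If they hold, the upward closure of the sets $\pi_i$ and the sets $\mathrm{pr}^{-1}U$, for $U\in t$, is the required lift. So Theorem 3 contains both the generic and the monotone completeness theorem of [ESV].
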